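# Input-to-state stability of bilinear feedback systems: persistent inputs and the sharp admissibility threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosfeld, Jacob, Schwenninger and Tucsnak proved that an exponentially stable well-posed linear system with bilinear feedback is locally input-to-state stable (ISS) for exponentially decaying inputs. We extend this to persistent inputs, including small inputs in $L^q$ for every $q\in[2,\infty]$, with no loss in the decay rate. We show that their hypothesis on the input-output maps is redundant, and we find the exact range of admissibility exponents in which the theorem holds. Without exponential stability, we give a necessary and sufficient condition for local ISS, and we also treat large initial states.

## 1. Known results and new results

Let $X,Y,U_1,U_2$ be Banach spaces. Let $A$ generate a $C_0$-semigroup $T$ on $X$, with the usual spaces $X_1\subset X\subset X_{-1}$. We study

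$$\dot z=Az+B_1u+B_2N(z,y),\qquad y=Cz,\qquad z(0)=x, \tag{Σ}$$

where $B_i\in\mathcal L(U_i,X_{-1})$, $C\in\mathcal L(X_1,Y)$, and $N:X\times Y\to U_2$ is bounded and bilinear.

For $1\le r<\infty$, the operator $B_i$ is *$L^r$-admissible* if
$$\Phi^i_tu=\int_0^tT_{-1}(t-\tau)B_iu(\tau)\,d\tau$$
is bounded from $L^r(0,t;U_i)$ to $X$. In that case $t\mapsto\Phi_t^iu$ is continuous in $X$ [13, Prop. 2.3]. The operator $C$ is *$L^s$-admissible* if $\|CT(\cdot)x\|_{L^s(0,1;Y)}\le c\|x\|_X$ for $x\in X_1$. The linear part of (Σ) is *$L^r$-well-posed* if $B_1,B_2,C$ are $L^r$-admissible and, in addition, the input-output maps are bounded in $L^r$ on finite intervals [11].

The following condition on $N$ is used in [12, 8]:

$$Y\hookrightarrow X,\qquad C\text{ extends to }\mathcal L(X),\qquad \|N(z,y)\|_{U_2}\le K\|z\|_X\|y\|_X^{1-p}\|y\|_Y^p. \tag{N$_p$}$$

For $\omega\ge0$ we write $\|u\|_{L^q_\omega}=\|e^{\omega\cdot}u\|_{L^q}$. Given an input space $\mathcal U$, the system is *locally $\mathcal U$-ISS* if there are $\varepsilon>0$, $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K_\infty$ such that, whenever $\|x\|+\|u\|_{\mathcal U}\le\varepsilon$, there is a unique global solution and
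$$\|z(t)\|\le\beta(\|x\|,t)+\gamma(\|1_{[0,t]}u\|_{\mathcal U}),\qquad t\ge 0. \tag{1}$$

### 1.1 Previous results

Tucsnak and Weiss [12, §7] proved existence of solutions locally in time. To my knowledge, the best stability theorem for this class is the following.

**Theorem (Hosfeld, Jacob, Schwenninger, Tucsnak [8, Theorem 3]).** *Suppose that the linear part is $L^2$-well-posed, that (N$_p$) holds with $0<p<1$, and that $\|T(t)\|\le Me^{-\lambda t}$. For each $\omega\in(0,\lambda)$ there are $\varepsilon,k>0$ such that, if $\|x\|+\|u\|_{L^2_\omega}\le\varepsilon$, there is a unique global solution and*
$$\|z(t)\|\le ke^{-\omega t}\big(\|x\|+\|u\|_{L^2_\omega(0,t)}\big).$$

This excludes all nonzero constant or periodic inputs. The authors point out that it does not give local $L^q$-ISS [8, Remark 5]. They also suggest that exponential stability might be weakened for particular nonlinearities [8, Remark 7].

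Related results concern other classes of systems.

- When the nonlinearity and the input act boundedly in $X$, there is a linearization principle [5], and local ISS is characterized by uniform asymptotic stability of the unforced system [9].
- Lur'e systems with a well-posed linear part are treated under global sector-type conditions in [6].
- Arora, Preußler and Schwenninger [1] recently proved that $L^\infty$-ISS and integral ISS coincide for linear systems. They apply this to $\dot z=Az+uBz$, which is linear in the state.

### 1.2 New results

Let $0<p\le1$ and $1\le s,r_1,r_2<\infty$. We say that (Σ) has *type $(p,s,r_1,r_2)$* if (N$_p$) holds, $C$ is $L^s$-admissible, and $B_i$ is $L^{r_i}$-admissible for $i=1,2$. Nothing is assumed about input-output maps. We work under **either** of two hypotheses.

**(A)** The system has type $(p,s,r_1,r_2)$ with $\max\{r_1,r_2\}<s/p$. Put $\sigma=s/p$. Let $Z$ be the real interpolation space $(X,Y)_{p,1}$ if $p<1$, and let $Z=Y$ if $p=1$.

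**(W)** The linear part is $L^r$-well-posed for some $1\le r<\infty$, and $N$ is any bounded bilinear map. Put $r_1=r_2=\sigma=r$ and $Z=Y$.

The hypotheses of [8] imply both (A) and (W).

In both cases $N$ is bounded on $X\times Z$ (see Lemma 4). A *solution* on $[0,b]$ is a pair $(z,y)\in C([0,b];X)\times L^\sigma(0,b;Z)$ with
$$z(t)=T(t)x+\Phi_t^1u+\Phi^2_tN(z,y).$$
Under (A) we require $y=Cz$. Under (W) we require, exactly as in [8], that $y$ be the output of the linear system with initial state $x$ and inputs $u$ and $N(z,y)$.

We measure inputs in the Stepanov space $S$, with norm
$$\|u\|_S=\sup_{t\ge0}\|u\|_{L^{r_1}(t,t+1;U_1)}.$$
By Hölder's inequality,
$$\|u\|_S\le\|u\|_{L^q_\omega}\qquad(r_1\le q\le\infty,\ \omega\ge0). \tag{2}$$
For $\lambda>0$ put
$$V(t)=e^{-\lambda t}\|x\|+\sum_{j=0}^{\lfloor t\rfloor}e^{-\lambda(t-j)}\|u\|_{L^{r_1}([j,j+1]\cap[0,t])}.$$

**Theorem 1 (persistent inputs, exact rate).** *Assume (A) or (W), and let $\|T(t)\|\le Me^{-\lambda t}$ with $\lambda>0$. There are $\varepsilon,k>0$ such that, if $\|x\|+\|u\|_S\le\varepsilon$, there is a unique global solution and*
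$$\|z(t)\|+\|y\|_{L^\sigma(\lfloor t\rfloor,t;Z)}\le kV(t),\qquad t\ge0. \tag{3}$$
*Consequently, for all $q\in[r_1,\infty]$ and all $\omega\in[0,\lambda)$,*
$$\|z(t)\|\le ke^{-\lambda t}\|x\|+\frac{k}{1-e^{\omega-\lambda}}\,e^{-\omega t}\|u\|_{L^q_\omega(0,t)}. \tag{4}$$
*In particular, (Σ) is locally $L^q$-ISS for every $q\in[r_1,\infty]$.*

*Conversely, assume only (A) or (W). If for $u=0$ and all small $x$ there is a global solution with $\|z(t)\|\le ke^{-\lambda t}\|x\|$, then $\|T(t)\|\le ke^{-\lambda t}$.*

By (2), this contains the theorem of [8], with one $\varepsilon$ for all $\omega$ and $q$.

The Stepanov norm cannot be weakened in general. For the right shift on $L^{r_1}(0,1)$ with boundary input, $N=0$ and $x=0$, one has $\sup_t\|z(t)\|=\|u\|_S$. The inequality in (A) cannot be weakened either.

**Theorem 2 (the threshold is exact).** *Let $1<s<\infty$, $0<p\le1$ and $\max\{r_1,r_2\}\ge s/p$. There is a system of type $(p,s,r_1,r_2)$ with $\|T(t)\|=e^{-t}$ that is not locally ISS with respect to $S$ or any $L^q_\omega$. More precisely:*

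*(a) If $r_2\ge s/p$, there is such a system with $B_1=0$ for which arbitrarily small initial states blow up in arbitrarily short time.*

*(b) If $r_1\ge s/p$, there is such a system with bounded $B_2$ for which $\|z(1)\|\to\infty$ along a sequence of data with $\|x\|+\|u\|_{L^\infty}\to0$ and $\operatorname{supp}u\subset[0,1]$.*

*For $s=2$, all spaces are Hilbert spaces and $A$ is self-adjoint.*

In the $L^2$ setting of [8], the input-output hypothesis can therefore be deleted for every $p<1$. At $p=1$ the theorem holds with that hypothesis and fails without it.

**Theorem 3 (no exponential stability; large initial states).**

*(a) Under (A) or (W), the following are equivalent.*

1. *There is $\beta\in\mathcal{KL}$ such that, for $u=0$ and all small $x$, there is a global solution with $\|z(t)\|\le\beta(\|x\|,t)$.*
2. *The system is locally $S$-ISS.*
3. *The system is locally $L^q_\omega$-ISS for some (equivalently, all) $q\in[r_1,\infty]$ and $\omega\ge0$.*

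*(b) Assume (A). Let $D\subset X$ be any bounded neighbourhood of $0$, and let $\beta\in\mathcal{KL}$. Suppose that the unforced solutions starting in $D$ are global and satisfy $\|z(t)\|\le\beta(\|x\|,t)$. Then there are $\varepsilon>0$ and $\gamma\in\mathcal K_\infty$ such that, for all $x\in D$ and $\|u\|_S\le\varepsilon$, there is a unique global solution. It satisfies (1) with $\mathcal U=S$ and the same $\beta$.*

*If also $\|T(t)\|\le Me^{-\lambda t}$ with $\lambda>0$, then $\varepsilon$ and $k$ can be chosen so that $\|z(t)\|\le kV(t)$ for all these data.*

Some smallness of $u$ is unavoidable, as $\dot z=-z+z^2+u$ shows.

**Sources of the methods.** The fixed point approach follows [12, 8]. Lemma 4 is a classical fact of Lions–Peetre interpolation. Lemma 5 adapts the dyadic argument of Christ and Kiselev [3] to admissible operators. The proof of Theorem 3 follows the classical idea of total stability, due to Malkin and Gorshin (see [7]).

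## 2. Linear estimates without an input-output hypothesis

Assume (N$_p$) with $p<1$. For $y\in X$ and $j\ge0$ let
$$\kappa_j(y)=\inf_{b\in Y}\big(\|y-b\|_X+2^{-j}\|b\|_Y\big),\qquad \|y\|_Z=\|y\|_X+\sum_{j\ge0}2^{jp}\kappa_j(y).$$
Then $Z=(X,Y)_{p,1}$ consists of the $y$ for which this norm is finite. It is a Banach space, $Y$ is dense in it, and
$$\|y\|_Z\le c\|y\|_X^{1-p}\|y\|_Y^p\qquad(y\in Y); \tag{5}$$
see [2, Ch. 3]. For $p=1$, both (5) and the next lemma are trivial.

**Lemma 4.** *Under (N$_p$), $N$ extends uniquely to a bounded bilinear map $X\times Z\to U_2$.*

*Proof.* Let $0\ne y\in Y$ and write $\kappa_j=\kappa_j(y)>0$. Choose $b_j\in Y$ with
$$\|y-b_j\|_X+2^{-j}\|b_j\|_Y\le2\kappa_j.$$
Since $\kappa_j\le2^{-j}\|y\|_Y$, the sequence $b_j$ is bounded in $Y$ and tends to $y$ in $X$. Hence $N(z,b_j)\to N(z,y)$ by (N$_p$).

Since $\kappa_j$ is nonincreasing, we have $\|b_{j+1}-b_j\|_X\le4\kappa_j$ and $\|b_{j+1}-b_j\|_Y\le6\cdot2^j\kappa_j$. Thus
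$$\|N(z,b_{j+1}-b_j)\|\le6K\|z\|\,2^{jp}\kappa_j.$$
Also $\|b_0\|_Y\le2\|y\|_X$. Summing gives $\|N(z,y)\|\le c\|z\|\|y\|_Z$, and the claim follows by density. ∎

**Lemma 5.** *Assume (A), and let $z(t)=T(t)x+\Phi_t^1u+\Phi_t^2v$. Then $Cz\in L^\sigma(0,1;Z)$ and*
$$\|Cz\|_{L^\sigma(0,1;Z)}\le c\big(\|x\|+\|u\|_{L^{r_1}(0,1)}+\|v\|_{L^{r_2}(0,1)}\big).$$

*Proof.* For $x\in X_1$, inequality (5) and $p\sigma=s$ give
$$\int_0^1\|CT(t)x\|_Z^\sigma\,dt\le c\|x\|^{(1-p)\sigma}\int_0^1\|CT(t)x\|_Y^s\,dt\le c'\|x\|^\sigma.$$
For general $x$, take $x_n\in X_1$ with $x_n\to x$. Then $CT(\cdot)x_n$ is Cauchy in $L^\sigma(0,1;Z)$ and converges uniformly in $X$ to $CT(\cdot)x$. Therefore
$$\|CT(\cdot)x\|_{L^\sigma(0,1;Z)}\le c\|x\|\qquad(x\in X). \tag{6}$$

By linearity it remains to treat $z(t)=\Phi^i_tf$, where $\|f\|_{L^r(0,1)}=1$ and $r=r_i<\sigma$. Admissibility provides a constant $\kappa$ with
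$$\|z(t)-T(t-a)z(a)\|\le\kappa\|f\|_{L^r(a,t)}\qquad(0\le a\le t\le1). \tag{7}$$

By repeatedly splitting intervals in two, construct nested partitions $\mathcal P_n$ of $[0,1)$ into $2^n$ intervals $[a,b)$ with $\int_a^b\|f\|^r=2^{-n}$. Define
$$z_n(t)=T(t-a)z(a)\qquad\text{for }t\in[a,b)\in\mathcal P_n.$$
Then $z_0=0$, and $\|z_n(t)-z(t)\|\le\kappa2^{-n/r}$ by (7).

Suppose that $[a,b)\in\mathcal P_n$ is split at $m$. Then $z_{n+1}-z_n$ vanishes on $[a,m)$. On $[m,b)$ it equals $T(t-m)d$, where
$$d=z(m)-T(m-a)z(a),\qquad\|d\|\le\kappa2^{-n/r}.$$
Applying (6) on these $2^n$ disjoint intervals gives
$$\|C(z_{n+1}-z_n)\|_{L^\sigma(0,1;Z)}\le c\kappa\,2^{-n(1/r-1/\sigma)}.$$
This is summable because $r<\sigma$. So $Cz_n$ converges in $L^\sigma(0,1;Z)$, with a bound independent of $f$. It also converges uniformly in $X$ to $Cz$, and the two limits agree. ∎

### The two estimates used below

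From now on assume (A) or (W). For a pair $\xi=(z,y)$ on a compact interval $I$, put
$$\|\xi\|_I=\max_{t\in I}\|z(t)\|+\|y\|_{L^\sigma(I;Z)},\qquad F\xi=N(z(\cdot),y(\cdot)).$$
Let $\mathcal S(x,u,v)$ be the state-output pair of the linear system with initial state $x$ and inputs $u,v$. The solutions of (Σ) are exactly the fixed points of
$$\Gamma\xi=\mathcal S(x,u,F\xi).$$
The map $\mathcal S$ is linear, causal and time invariant. Hence solutions can be restricted, restarted and concatenated.

There is $c_0\ge1$ such that $(z,y)=\mathcal S(x,u,v)$ satisfies
$$\|(z,y)\|_I\le c_0\big(\|z(a)\|+\|u\|_{L^{r_1}(I)}+\|v\|_{L^{r_2}(I)}\big) \tag{8}$$
on every interval $I=[a,a+h]$ with $h\le1$. Under (A) this follows from admissibility and Lemma 5. Under (W) it follows from well-posedness.

Let $K_0>0$ be a bound for $N$ on $X\times Z$, and let $\theta=1/r_2-1/\sigma$. Bilinearity and Hölder's inequality give
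$$\|F\xi-F\eta\|_{L^{r_2}(I)}\le K_0|I|^\theta\big(\|\xi\|_I+\|\eta\|_I\big)\|\xi-\eta\|_I. \tag{9}$$
Under (A) we have $\theta>0$, and we set $R_*=\infty$. Under (W) we have $\theta=0$, and we set $R_*=(8c_0^2K_0)^{-1}$.

## 3. Uniqueness and finite-time perturbation

**Lemma 6.** *Two solutions on $[0,b]$ with the same data coincide if one of them satisfies $\|z(t)\|<R_*$ for all $t$.*

*Proof.* Let $a$ be the largest time up to which the solutions $\xi,\eta$ agree, and suppose $a<b$. On $I=[a,a+h]$, (8) and (9) give
$$\|\xi-\eta\|_I\le c_0K_0h^\theta\big(\|\xi\|_I+\|\eta\|_I\big)\|\xi-\eta\|_I.$$
Since $\sigma<\infty$, both $\|\xi\|_I$ and $\|\eta\|_I$ tend to $\|z(a)\|<R_*$ as $h\to0$. The factor on the right is therefore less than $1$ for small $h$. So $\xi=\eta$ on $I$, a contradiction. ∎

**Lemma 7.** *Let $0<R<R_*$ and $b>0$. There are $d_0,\Lambda>0$ with the following property. Let $\xi^0=(z^0,y^0)$ be any unforced solution on $[0,b]$ with $\max\|z^0\|\le R$. If*
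$$d:=\|x-z^0(0)\|+\|u\|_S\le d_0,$$
*then there is a unique solution $\xi$ on $[0,b]$ with data $(x,u)$, and $\|\xi-\xi^0\|_{[0,b]}\le\Lambda d$.*

*Proof.* Fix $R'\in(R,R_*)$. Choose $n\in\mathbb N$ so that $h=b/n$ satisfies $h\le1$ and $8c_0^2K_0h^\theta R'\le1$.

Consider data with $\|x\|+\|u\|_{L^{r_1}(0,h)}\le R'$. By (8) and (9), $\Gamma$ is $\frac12$-Lipschitz on the ball $\|\xi\|_{[0,h]}\le2c_0R'$, and $\|\Gamma0\|_{[0,h]}\le c_0R'$. Hence $\Gamma$ has a fixed point in this ball. The fixed points for two such sets of data satisfy
$$\|\xi-\tilde\xi\|_{[0,h]}\le2c_0\big(\|x-\tilde x\|+\|u-\tilde u\|_{L^{r_1}(0,h)}\big). \tag{10}$$

Put $d_0=(R'-R)/(2(4c_0)^n)$. Suppose that, for some $j<n$, the solution has been constructed up to time $jh$ and
$$\|z(jh)-z^0(jh)\|\le(4c_0)^jd.$$
This holds for $j=0$. Then $\|z(jh)\|+\|u\|_S\le R'$, so the solution extends to $[jh,(j+1)h]$. By Lemma 6, the fixed point with data $(z^0(jh),0)$ is $\xi^0$. Thus (10) gives
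$$\|\xi-\xi^0\|_{[jh,(j+1)h]}\le2c_0\big((4c_0)^jd+d\big)\le(4c_0)^{j+1}d.$$
Induction proves existence and the estimate, with $\Lambda=n(4c_0)^n$. Since $\max\|z\|\le R'<R_*$, Lemma 6 gives uniqueness. ∎

## 4. Proof of Theorem 1

Put $\mu=(1-e^{-\lambda})^{-1}$. A Gronwall argument would lose part of the decay rate. The following inequality avoids that loss.

**Lemma 8.** *Suppose that $0\le w_n\le\delta$ for all $n\ge 0$ and that $e^{\lambda n}w_n$ is nondecreasing. Then*
$$\sum_{j=0}^ne^{-\lambda(n-j)}w_j^2\le2\mu\delta\,w_n.$$

*Proof.* We have $w_{n-i}\le\min\{\delta,e^{\lambda i}w_n\}$, so we may assume $w_n>0$. With $q_i=e^{\lambda i}w_n/\delta$,
$$e^{-\lambda i}w_{n-i}^2\le\delta w_n\min\{q_i^{-1},q_i\}.$$
The $q_i$ form a geometric progression with ratio $e^\lambda$. The sum of the $q_i$ with $q_i\le1$ is at most $\mu$. So is the sum of the $q_i^{-1}$ with $q_i>1$. ∎

**Step 1: the linear bound.** Let $I_n=[n,n+1]$. For $(z,y)=\mathcal S(x,u,v)$,
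$$z(n)=T(n)x+\sum_{j<n}T(n-j-1)\big(\Phi_1^1u(j+\cdot)+\Phi_1^2v(j+\cdot)\big).$$
Together with (8), this gives
$$\|\mathcal S(x,u,v)\|_{I_n}\le c_1w_n+c_1\sum_{j\le n}e^{-\lambda(n-j)}\|v\|_{L^{r_2}(I_j)}, \tag{11}$$
where $c_1=c_0^2Me^\lambda$ and
$$w_n=e^{-\lambda n}\|x\|+\sum_{j\le n}e^{-\lambda(n-j)}\|u\|_{L^{r_1}(I_j)}.$$

**Step 2: a global fixed point.** Set $\varepsilon=(8c_1^2K_0\mu^2)^{-1}$ and assume $\|x\|+\|u\|_S\le\varepsilon$. Then $w_n\le\mu\varepsilon$, and $e^{\lambda n}w_n$ is nondecreasing.

Let $\mathcal B$ be the set of $\xi\in C([0,\infty);X)\times L^\sigma_{\rm loc}([0,\infty);Z)$ with $\|\xi\|_{I_n}\le2c_1w_n$ for all $n$. It is complete for the metric $d(\xi,\eta)=\sup_n\|\xi-\eta\|_{I_n}$. For $\xi,\eta\in\mathcal B$, (9), (11) and Lemma 8 give
$$\|\Gamma\xi\|_{I_n}\le c_1w_n+4c_1^3K_0\sum_{j\le n}e^{-\lambda(n-j)}w_j^2\le c_1w_n+8c_1^3K_0\mu^2\varepsilon w_n=2c_1w_n,$$
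$$d(\Gamma\xi,\Gamma\eta)\le c_1\mu\cdot K_0\cdot4c_1\mu\varepsilon\cdot d(\xi,\eta)=\tfrac12d(\xi,\eta).$$
So $\Gamma$ has a fixed point in $\mathcal B$, which is a global solution.

Since $e^\lambda\mu=e^{2\lambda}/(e^\lambda-1)\ge4$ and $M\ge1$, we have $c_1\mu\ge4c_0^2$. Hence
$$\|z(t)\|\le2c_1\mu\varepsilon=(4c_1\mu K_0)^{-1}<R_*.$$
By Lemma 6, the solution is unique among all solutions, on every interval $[0,b]$.

**Step 3: the estimates.** Fix $t$ and let $n=\lfloor t\rfloor$. By uniqueness, replacing $u$ with $1_{[0,t]}u$ does not change the solution on $[0,t]$. For the truncated input, $w_n=e^{\lambda(t-n)}V(t)$. This proves (3) with $k=2c_1e^\lambda$.

For $j\le t$, Hölder's inequality gives
$$e^{-\lambda(t-j)}\|u\|_{L^{r_1}(I_j\cap[0,t])}\le e^{-(\lambda-\omega)(t-j)}e^{-\omega t}\|u\|_{L^q_\omega(0,t)}.$$
Summing over $j$ gives (4). Local $L^q$-ISS follows from (2) and (4) with $\omega=0$.

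**Step 4: the converse.** Fix $x\in X$ and $t>0$. Let $\xi_\tau=(z_\tau,y_\tau)$ be the unforced solution starting at $\tau x$. Lemma 7 with $\xi^0=0$ gives $\|\xi_\tau\|_{[0,t]}=O(\tau)$ as $\tau\downarrow0$. By (9) and admissibility of $B_2$,
$$z_\tau(t)=\tau T(t)x+O(\tau^2).$$
Divide the inequality $\|z_\tau(t)\|\le ke^{-\lambda t}\tau\|x\|$ by $\tau$ and let $\tau\downarrow0$. ∎

## 5. Proof of Theorem 2

Let $\sigma=s/p>1$, with conjugate exponent $\sigma'$. An $L^\sigma$-admissible control operator is $L^r$-admissible for all $r\ge\sigma$. A bounded one is $L^r$-admissible for all $r$. So it suffices to construct examples in which one $B_i$ is $L^\sigma$-admissible and the other is bounded.

The examples live on a sequence space. The conclusions hold for every continuous $X$-valued function that satisfies (Σ) coordinatewise, so they do not depend on the precise notion of solution.

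**The spaces.** Let $X=\ell^s(\mathbb N_0)$ over $\mathbb R$, with $(Ax)_j=-2^jx_j$ and $C=I$. Then $\|T(t)\|=e^{-t}$. Split $\{1,2,\dots\}$ into consecutive finite blocks $J_1,J_2,\dots$ such that
$$G_n:=\sum_{j\in J_n}\frac1j\ge8^n,$$
and put $m_n=\min J_n$. Let $Y$ be the Banach space of sequences with finite norm
$$\|y\|_Y^s=\sum_{j\ge0}2^j|y_j|^s+\sum_{n\ge1}\Big|\sum_{j\in J_n}2^{j/s}y_j\Big|^s.$$
For $s=2$ it is a Hilbert space. By Hölder's inequality,
$$\|y\|_X\le\|y\|_Y\le2\sum_j2^{j/s}|y_j|\le c\|Ay\|_X,$$
so $X_1\hookrightarrow Y\hookrightarrow X$.

**$C$ is $L^s$-admissible.** Let $\psi(\tau)=\tau^{1/s}e^{-\tau}$. Then $P:=\sup_{t>0}\sum_j\psi(2^jt)$ is finite. Hölder's inequality gives
$$\Big|\sum_{j\in J_n}2^{j/s}e^{-2^jt}x_j\Big|^s=\frac1t\Big|\sum_{j\in J_n}\psi(2^jt)x_j\Big|^s\le\frac{P^{s-1}}t\sum_{j\in J_n}\psi(2^jt)|x_j|^s.$$
Hence
$$\int_0^\infty\|T(t)x\|_Y^s\,dt\le\Big(\frac1s+P^{s-1}\int_0^\infty\psi(\tau)\frac{d\tau}\tau\Big)\|x\|^s.$$

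**The control operator.** Define $B:\ell^s(\mathbb N)\to X_{-1}$ by
$$(Bv)_0=0,\qquad(Bv)_j=j^{-1}2^{j/\sigma'}v_n\quad(j\in J_n).$$
It is bounded because $|(A^{-1}Bv)_j|\le j^{-1}\|v\|$ and $(j^{-1})\in\ell^s$. By Hölder's inequality in time, its input map satisfies $|(\Phi_tv)_j|\le j^{-1}\|v\|_{L^\sigma(0,t)}$. Thus $B$ is $L^\sigma$-admissible.

**Two families of functionals.** Put
$$f_n(y)=\sum_{j\in J_n}2^{j/\sigma}y_j,\qquad g_n(z)=\sum_{j\in J_n}2^{-(j-m_n)/\sigma'}z_j.$$
Hölder's inequality on each block gives $\sum_n|g_n(z)|^s\le c\|z\|_X^s$. Moreover,
$$\sup_n|f_n(y)|\le c\|y\|_X^{1-p}\|y\|_Y^p. \tag{12}$$
For $p=1$ this is immediate from the definition of $Y$. For $p<1$, use
$$|f_n(y)|\le\sum_j2^{jp/s}\min\{\|y\|_X,\,2^{-j/s}\|y\|_Y\}$$
and split the sum where $2^{j/s}=\|y\|_Y/\|y\|_X$.

**Proof of (a).** Take $B_1=0$, $U_2=\ell^s(\mathbb N)$, $B_2=B$ and
$$N(z,y)=\big(g_n(z)f_n(y)\big)_{n\ge1}.$$
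The bounds just proved give (N$_p$).

Fix $n$, write $m=m_n$, and take $x=(2/G_n)e_m$. The coordinates in the block $J_n$ solve the closed finite-dimensional system
$$\dot z_j=-2^jz_j+j^{-1}2^{j/\sigma'}g_n(z)f_n(z),\qquad j\in J_n.$$
This system preserves the nonnegative orthant, and there $f_n(z)\ge2^{m/\sigma}g_n(z)$. The function $h=G_ng_n(z)$ satisfies $h(0)=2$ and
$$\dot h=2^{m/\sigma'}(h-1)\,G_nf_n(z).$$
Hence $h\ge2$ for as long as the solution exists, and
$$\dot h\ge2^m(h-1)h\ge2^{m-1}h^2.$$
So $h$, and with it $\|z\|$, blows up no later than time $2^{-m_n}$. As $n\to\infty$, both this time and $\|x\|=2/G_n$ tend to zero.

**Proof of (b).** Take $U_1=\ell^s(\mathbb N)$, $B_1=B$, $U_2=\mathbb R$, $B_2v=ve_0$ and
$$N(z,y)=z_0\sum_{i\ge1}2^{-i}f_i(y),$$
where $z_0$ is the zeroth coordinate of $z$. Condition (N$_p$) follows from (12).

Let $x=2^{-n}e_0$ and $u=2^{-n}e_n1_{[0,1]}$. The coordinates with $j\ge1$ solve linear equations. On $[0,1]$ we get $f_i(z(t))=0$ for $i\ne n$, and
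$$f_n(z(t))=2^{-n}\sum_{j\in J_n}\frac{1-e^{-2^jt}}j,\qquad\text{so}\qquad\int_0^1f_n(z(t))\,dt\ge2^{-n-1}G_n.$$
Since $\dot z_0=(-1+2^{-n}f_n(z))z_0$ and $G_n\ge8^n$,
$$z_0(1)\ge2^{-n}\exp(2^{n-1}-1)\longrightarrow\infty.$$
The data tend to zero in $X\times S$ and in every $X\times L^q_\omega$, so (1) fails. ∎

**Remark.** Hypothesis (A) is strictly weaker than the hypotheses of [8], even on Hilbert spaces with $s=r_1=r_2=2$. Take the construction above with $s=\sigma=2$, and let $H(\alpha)=(\alpha-A_{-1})^{-1}B$. For fixed $\alpha>0$,
$$\lim_{\alpha'\to\infty}f_n\big((H(\alpha)-H(\alpha'))e_n\big)=\sum_{j\in J_n}\frac{2^j}{j(\alpha+2^j)}\ge\frac{G_n}{1+\alpha}.$$
Since $|f_n(y)|\le\|y\|_Y$, no transfer function of $(A,B,C)$ is bounded on a right half-plane. So this triple is not well-posed. Nevertheless, with $B_1=B_2=B$, hypothesis (A) holds for every $N$ that satisfies (N$_p$) with some $p<1$.

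## 6. Proof of Theorem 3

**Part (b).** We prove the first assertion under either (A) or (W), provided that
$$R:=\beta(R_D,0)<R_*,\qquad\text{where }R_D=\sup_{x\in D}\|x\|.$$
Under (A) this is no restriction.

Choose $\rho>0$ such that $D$ contains the closed ball of radius $\rho$. Put $a_n=\rho/n$, and choose $b_n\ge1$ with $\beta(R_D,b_n)\le a_n/2$.

By Lemma 7 there are numbers $\varepsilon_n>0$, strictly decreasing to $0$, with the following property. If $x\in D$ and $\|u\|_S\le\varepsilon_n$, there is a unique solution on $[0,b_n]$, and it stays within $a_n/2$ of the unforced solution starting at $x$.

In particular $\|z(b_n)\|\le a_n$, so $z(b_n)\in D$. Left shifts do not increase $\|u\|_S$, so we may restart at $b_n,2b_n,\dots$. This gives a unique global solution with $\|z(jb_n)\|\le a_n$ for all $j\ge1$. On each interval $[jb_n,(j+1)b_n]$ with $j\ge 1$ it satisfies $\|z(t)\|\le\beta(a_n,0)+a_n/2$. Therefore
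$$\|z(t)\|\le\beta(\|x\|,t)+\beta(a_n,0)+a_n\qquad(t\ge0,\ \|u\|_S\le\varepsilon_n). \tag{13}$$

The numbers $\beta(a_n,0)+a_n$ decrease strictly to $0$. Choose $\gamma\in\mathcal K_\infty$ with $\gamma(\varepsilon_{n+1})=\beta(a_n,0)+a_n$, and put $\varepsilon=\varepsilon_1$. If $\varepsilon_{n+1}<\|u\|_S\le\varepsilon_n$, then (13) gives
$$\|z(t)\|\le\beta(\|x\|,t)+\gamma(\|u\|_S).$$
For $u=0$ this inequality is the hypothesis. Truncating $u$ at time $t$ gives (1).

Now suppose also that $\|T(t)\|\le Me^{-\lambda t}$. Let $\varepsilon_*$ be the smallness constant of Theorem 1. Decrease $\varepsilon$ so that $\varepsilon\le\varepsilon_*/2$ and $\gamma(\varepsilon)\le\varepsilon_*/4$. Choose an integer $b\ge1$ with $\beta(R_D,b)\le\varepsilon_*/4$.

If $\|x\|\le\varepsilon_*/2$, Theorem 1 applies directly. Otherwise,
$$\|z(t)\|\le R+\varepsilon_*\le k'e^{-\lambda t}\|x\|\qquad(0\le t\le b),$$
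where $k'=2e^{\lambda b}(R+\varepsilon_*)/\varepsilon_*$. Also $\|z(b)\|\le\varepsilon_*/2$, so Theorem 1 applies from time $b$ onwards. Combining the two bounds gives $\|z(t)\|\le kk'V(t)$ for all $t\ge0$.

**Part (a).** For 1 ⇒ 2, apply the argument above to a ball $D$ so small that $\beta(R_D,0)<R_*$. By (2), statement 2 implies statement 3 for all $q$ and $\omega$. Statement 3 for a single pair $(q,\omega)$ implies statement 1, by taking $u=0$. ∎

## 7. Applications

By Theorem 1, every system satisfying the hypotheses of [8, Theorem 3] is locally $L^q$-ISS for all $q\in[2,\infty]$. This includes the three-dimensional Navier–Stokes system and the semilinear wave equation treated there. The next three examples use the weaker hypotheses.

In this section $x$ is the space variable and $\|\cdot\|$ is the $L^2$ norm. We use the standard duality criterion: $B$ is $L^r$-admissible if
$$\|B^*T(\cdot)^*\varphi\|_{L^{r'}(0,1;U^*)}\le c\|\varphi\|\qquad(\varphi\in D(A^*)).$$

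### 7.1 A Schrödinger equation with rough boundary inputs

Consider
$$z_t=iz_{xx}-z+z^2\quad\text{on }(0,\pi),\qquad z_x(t,0)=u_0(t),\quad z_x(t,\pi)=u_1(t).$$
Take $X=L^2$, $Y=L^4$, $U_2=L^{4/3}$, $C=I$ and $N(z,y)=zy$. Let $B_2$ be the inclusion $L^{4/3}\subset X_{-1}$, and let $B_1u=i(u_1\delta_\pi-u_0\delta_0)$. The semigroup is given by $T(t)\cos nx=e^{-t-in^2t}\cos nx$.

Zygmund's inequality [15] states that
$$\Big\|\sum_na_ne^{i(nx\pm n^2t)}\Big\|_{L^4(\mathbb T^2)}\le c\|a\|_{\ell^2}.$$
It shows that $C$ is $L^4$-admissible and, by duality, that $B_2$ is $L^{4/3}$-admissible. The functions $e^{in^2t}$, $n\ge0$, are orthogonal on $(0,2\pi)$, so $B_1$ is $L^2$-admissible by duality.

The system therefore has type $(1,4,2,4/3)$, and (A) holds. Theorem 1 gives local $L^q$-ISS in the state space $L^2$, for all $q\in[2,\infty]$, with decay rate $\lambda=1$.

### 7.2 Burgers' equation with large initial states

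Consider
$$z_t=z_{xx}-zz_x\quad\text{on }(0,1),\qquad z(t,0)=u_0(t),\quad z(t,1)=u_1(t).$$
Take $X=Y=L^2$, $C=I$, $U_2=L^1$ and $N(z,y)=zy$. Let $A$ be the Dirichlet Laplacian, and for $\varphi\in D(A)$ put
$$\langle B_1u,\varphi\rangle=u_0\varphi'(0)-u_1\varphi'(1),\qquad\langle B_2v,\varphi\rangle=\tfrac12\int_0^1v\varphi'.$$
Expansion in the sine basis gives
$$\|T_{-1}(t)B_i\|_{\mathcal L(U_i,X)}\le c\Big(\sum_nn^2e^{-2\pi^2n^2t}\Big)^{1/2}\le c't^{-3/4}.$$
So the system has type $(1,2r,r,r)$ for every $r\in(4,\infty)$.

For $u=0$, the usual energy solution is global and satisfies $\|z(t)\|\le e^{-\pi^2t}\|z(0)\|$. Testing against $\sin n\pi x$ shows that it is a solution in our sense.

By Theorem 3(b), for every $R>0$ and $q\in(4,\infty]$ there are $\varepsilon,k>0$ such that
$$\|z(t)\|\le ke^{-\pi^2t}\|z(0)\|+k\|u\|_{L^q(0,t)}\qquad\text{whenever }\|z(0)\|\le R,\ \|u\|_{L^q}\le\varepsilon.$$
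The boundary inputs may be discontinuous, and unbounded if $q<\infty$. The ISS estimates of Zheng and Zhu [14] concern classical solutions with regular inputs.

### 7.3 The Korteweg–de Vries equation at a critical length

Consider, on $(0,2\pi)$,
$$z_t+z_x+z_{xxx}+zz_x=0,\qquad z(t,0)=z(t,2\pi)=0,\quad z_x(t,2\pi)=u(t).$$
The operator $A=-\partial_x-\partial_x^3$, with the homogeneous boundary conditions, generates a contraction semigroup on $X=L^2$. This semigroup is not even strongly stable, because $1-\cos x\in\ker A$.

**Corollary 9.** *This system is locally $L^q$-ISS in $L^2(0,2\pi)$ for every $q\in[2,\infty]$.*

*Proof.* Take $Y=H^1_0$, $C=I$, $U_2=L^2$, $N(z,y)=zy$, $B_2=-\frac12\partial_x$ and $B_1^*\varphi=\varphi'(2\pi)$. The inequality $\|y\|_\infty\le c\|y\|^{1/2}\|y'\|^{1/2}$ gives (N$_{1/2}$). Rosier [10, Prop. 3.2] proved that
$$\|T(\cdot)\varphi\|_{L^2(0,1;H_0^1)}+\|(T(\cdot)\varphi)_x(0)\|_{L^2(0,1)}\le c\|\varphi\|.$$
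The reflection $x\mapsto2\pi-x$ conjugates $T$ to $T^*$. Hence $C$, $B_1$ and $B_2$ are $L^2$-admissible, and (A) holds with type $(\frac12,2,2,2)$.

Chu, Coron and Shang [4, Theorem 1.1, Remark 1.1 and §3.1] proved that there are $\rho,c>0$ with the following property. For $u=0$ and $\|z(0)\|\le\rho$, there is a global mild solution in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1_0)$. Its norm $\|z(t)\|$ is nonincreasing and tends to $0$, and $\|z\|_{L^2(0,1;H^1_0)}\le c$. By (5), it is a solution in our sense.

It remains to show that the decay is uniform. At some time in $[0,1]$, each of these trajectories lies in the set
$$Q=\{\varphi\in H_0^1:\|\varphi\|\le\rho,\ \|\varphi\|_{H^1_0}\le c\},$$
which is compact in $L^2$. On $Q$, the functions $z(0)\mapsto\|z(n)\|$ are continuous by Lemma 7 and decrease pointwise to $0$. By Dini's theorem they converge uniformly.

Hence there is a continuous function $m$, strictly decreasing to $0$, with $\|z(t)\|\le m(t)$ whenever $\|z(0)\|\le\rho$. Since also $\|z(t)\|\le\|z(0)\|$,
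$$\|z(t)\|\le\big(\|z(0)\|\,m(t)\big)^{1/2}.$$
This is a $\mathcal{KL}$ bound, so Theorem 3(a) applies. ∎

This confirms the possibility raised in [8, Remark 7]: the nonlinearity can produce local ISS when the linear part is not exponentially stable.

## References

1. S. Arora, P. Preußler, F. L. Schwenninger, *ISS and integral ISS coincide for linear systems with bounded inputs*, arXiv:2609.40348 (2026).
2. J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
3. M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001), 409–425.
4. J. Chu, J.-M. Coron, P. Shang, *Asymptotic stability of a nonlinear Korteweg–de Vries equation with critical lengths*, J. Differential Equations 259 (2015), 4045–4085. Numbering as in arXiv:1306.3637.
5. S. Dashkovskiy, A. Mironchenko, *Input-to-state stability of infinite-dimensional control systems*, Math. Control Signals Systems 25 (2013), 1–35.
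6. C. Guiver, H. Logemann, M. R. Opmeer, *Infinite-dimensional Lur'e systems: input-to-state stability and convergence properties*, SIAM J. Control Optim. 57 (2019), 334–365.
7. W. Hahn, *Stability of Motion*, Springer, 1967.
8. R. Hosfeld, B. Jacob, F. L. Schwenninger, M. Tucsnak, *Input-to-state stability for bilinear feedback systems*, SIAM J. Control Optim. 62 (2024), 1369–1389. Numbering as in arXiv:2303.04563.
9. A. Mironchenko, *Local input-to-state stability: characterizations and counterexamples*, Systems Control Lett. 87 (2016), 23–28.
10. L. Rosier, *Exact boundary controllability for the Korteweg–de Vries equation on a bounded domain*, ESAIM Control Optim. Calc. Var. 2 (1997), 33–55.
11. O. Staffans, *Well-Posed Linear Systems*, Cambridge University Press, 2005.
12. M. Tucsnak, G. Weiss, *Well-posed systems—the LTI case and beyond*, Automatica 50 (2014), 1757–1779.
13. G. Weiss, *Admissibility of unbounded control operators*, SIAM J. Control Optim. 27 (1989), 527–545.
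14. J. Zheng, G. Zhu, *A De Giorgi iteration-based approach for the establishment of ISS properties for Burgers' equation with boundary and in-domain disturbances*, IEEE Trans. Automat. Control 64 (2019), 3476–3483.
15. A. Zygmund, *On Fourier coefficients and transforms of functions of two variables*, Studia Math. 50 (1974), 189–201.
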